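\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{font=\upshape,noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\wt}{wt}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\enc}[1]{\widehat{#1}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{.92\linewidth}
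\textsc{#1}\\ \textsc{Input:} #2\\ \textsc{Question:} #3\end{minipage}}\end{center}}

\title{The Homomorphism Distinguishing Closure\\ Is Undecidable at Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $K$ belongs to the \emph{homomorphism distinguishing closure} $\cl(\F)$ of a graph
class~$\F$ if the homomorphism counts from the members of $\F$ determine the homomorphism count
from~$K$. Determining this closure is the standard way to measure and compare the power of
relaxations of graph isomorphism. So far, this has been achieved only for particular families
of classes.

We show that there is no general method, even for classes of treewidth two that are definable
in monadic second-order logic. We construct one such class, also of bounded pathwidth, whose
closure is $\Pi^0_1$-complete. It follows that no algorithm decides whether two such classes
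distinguish the same pairs of graphs. We also prove that it is undecidable whether such a class
equals its closure. In contrast, indistinguishability of two given graphs over any one of these
classes is known to be testable in randomised polynomial time.
\end{abstract}

\section{Introduction}

By a theorem of Lov\'asz~\cite{lovasz67}, a graph $G$ is determined up to isomorphism by the
numbers $\hom(F,G)$ of homomorphisms into it. Letting $F$ range over a class $\F$ only, one
obtains a coarser equivalence $\equiv_\F$, called \emph{homomorphism indistinguishability
over~$\F$}. For instance, the graphs of treewidth at most $k$ give the equivalence computed by
the $k$-dimensional Weisfeiler--Leman algorithm~\cite{dvorak,dgr}, and the planar graphs give
quantum isomorphism~\cite{mr}.

Different classes can induce the same equivalence. To account for this, Roberson~\cite{roberson}
introduced the \emph{homomorphism distinguishing closure}
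\[
 \cl(\F)\coloneqq\{K \mid \hom(K,G)=\hom(K,H)\text{ for all graphs } G\equiv_\F H\}.
\]
The relation $\equiv_{\F}$ refines $\equiv_{\F'}$ exactly if $\F'\subseteq\cl(\F)$. A class with
$\cl(\F)=\F$ is \emph{homomorphism distinguishing closed}, or just \emph{closed}. The study of
distinguishing power thus revolves around two tasks: to determine the closure of a class, and to
recognise the closed classes.

Both have been carried out in special cases. The classes of graphs of bounded
degree~\cite{roberson} and of bounded treewidth~\cite{neuen} are closed.
Seppelt~\cite{seppelt-logical} classified the closed classes among the essentially profinite
ones. For finitely many relational structures, membership in the closure is bag determinacy of
Boolean conjunctive queries, which Kwiecie\'n, Marcinkowski, and Ostropolski-Nalewaja~\cite{kmo}
proved decidable. Roberson conjectured a general sufficient condition for being closed, namely
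closure under minors and disjoint unions. This was recently refuted by Kristj\'ansson, see
\cite[Section~1]{topological}, and the authors of~\cite{topological} call for other criteria.

We consider the algorithmic form of the two tasks. For it to be meaningful, the classes have to
be restricted: B\"oker, Chen, Grohe, and Rattan~\cite{bcgr} found a polynomial-time decidable
class of bounded treewidth for which already $\equiv_\F$ is undecidable. This pathology disappears
for classes of bounded treewidth that are definable in monadic second-order logic (\MSO). For
those, Seppelt~\cite{seppelt-meta} showed that $\equiv_\F$ can be tested in randomised polynomial
time. They are therefore the natural candidates for an algorithm solving the following problem.

\problem{Closure($\F$)}{A graph $K$.}{Is $K\in\cl(\F)$?}

Our main result is that no such algorithm exists, even for series-parallel graphs.

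\begin{theorem}\label{thm:main}
There is an \MSO-definable class $\F$ of connected graphs of treewidth at most two and of bounded
pathwidth such that \textup{\textsc{Closure}($\F$)} is $\Pi^0_1$-complete under many-one
reductions. In particular, $\cl(\F)$ is not recursively enumerable.
\end{theorem}

Thus no effective calculus derives all the homomorphism counts that are determined by~$\F$, and
the closure of an \MSO-definable class need not be \MSO-definable. Adding all disjoint unions of
members of $\F$ changes neither the closure nor the widths and preserves definability. So the
theorem also holds, apart from connectedness, for a class closed under disjoint unions and
summands.

Next, we let the class be part of the input. For an \MSO-sentence $\varphi$, let $\F_\varphi$ be
the class of its models of treewidth at most two.

\problem{SamePower}{\MSO-sentences $\varphi$ and $\psi$.}
{Are $\equiv_{\F_\varphi}$ and $\equiv_{\F_\psi}$ the same relation?}

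\begin{theorem}\label{thm:compare}
\textup{\textsc{SamePower}} is $\Pi^0_1$-complete. Hardness holds even if $\varphi$ is fixed and
$\F_\psi$ arises from $\F_\varphi$ by adding a single graph.
\end{theorem}

Finally, a separate reduction rules out every effective characterisation of the closed classes
in this setting.

\begin{theorem}\label{thm:closed}
It is undecidable whether $\F_\varphi$ is homomorphism distinguishing closed for a given
\MSO-sentence~$\varphi$. This holds even if $\F_\varphi$ is promised to be closed under disjoint
unions.
\end{theorem}

The proof of Theorem~\ref{thm:main} represents words by paths attached to a root. Gluing graphs at
the root multiplies their vectors of rooted homomorphism counts, so a class closed under gluing
spans a finite-dimensional algebra over every target graph. Such an algebra is closed under
division by nowhere-zero elements. If it contains the product of the paths for any two
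consecutive configurations of a Turing machine, then being determined propagates along
computations. The obstacle is that \MSO{} cannot compare two disjoint paths. We join the paths by
rungs, which make the comparison definable, and remove the rungs again by interpolation.

The correspondence between gluing and pointwise products, and interpolation over parallel copies
of a gadget, are classical, see~\cite{dvorak,lovasz-book}. Division of homomorphism counts also
underlies~\cite{kmo}. Reachability in configuration graphs has been used for other homomorphism
problems, for example in~\cite{cm}. Our passage from digraphs to graphs is a replacement
construction of the kind described in~\cite[Chapter~4]{hn-book}.

\section{Preliminaries}

Graphs are finite, simple, undirected, and non-empty. We write $F\to G$ if there is a
homomorphism from $F$ to $G$, and $G\equiv_\F H$ if $\hom(F,G)=\hom(F,H)$ for each $F\in\F$. Two
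graphs are \emph{incomparable} if neither maps to the other. A \emph{core} is a graph all of whose
endomorphisms are automorphisms. Every graph retracts onto a core. Treewidth and pathwidth are
denoted by $\tw$ and $\pw$. The graphs of treewidth at most two are the $K_4$-minor-free graphs.
They are closed under subgraphs and under gluing at a vertex or along an edge.

\subsection{Homomorphism Counts}

Write $+$ for the disjoint union and $\times$ for the categorical product. For all graphs
$F,F',G,H$ and every connected graph~$X$,
\begin{align}
 \hom(F+F',G)&=\hom(F,G)\hom(F',G),\label{eq:sum}\\
 \hom(F,G\times H)&=\hom(F,G)\hom(F,H),\label{eq:prod}\\
 \hom(X,G+H)&=\hom(X,G)+\hom(X,H).\label{eq:conn}
\end{align}
We use the following known results.

\begin{fact}[{\cite[Proposition~5.44]{lovasz-book}}]\label{fact:indep}
For pairwise non-isomorphic graphs $F_1,\dots,F_m$, the functions
$\hom(F_1,-),\dots,\hom(F_m,-)$ are linearly independent over~$\mathbb Q$.
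\end{fact}

\begin{fact}[\cite{neuen}]\label{fact:neuen}
For every $k\ge1$, the class of all graphs of treewidth at most $k$ is closed.
\end{fact}

\begin{fact}[{\cite{hubicka}, see also \cite{nigussie}}]\label{fact:universal}
For every countable partial order $(P,\le)$, there are $K_4$-minor-free graphs $X_p$, $p\in P$,
such that $X_p\to X_q$ if and only if $p\le q$.
\end{fact}

\subsection{Labelled Digraphs}

Let $\Delta$ be a finite non-empty set of \emph{labels}. A \emph{digraph} $D$ consists of a finite
set $V(D)$ and a set $A(D)\subseteq V(D)\times\Delta\times V(D)$ of \emph{arcs}. Loops are allowed.
Homomorphisms preserve arcs together with their labels. Connectivity, treewidth, and pathwidth
refer to the underlying simple graph. A vertex is \emph{isolated} if it is incident with no arc.

A \emph{rooted} digraph has one distinguished vertex. For rooted digraphs $D$ and $E$, at most one
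of which has loops at its root, $D\odot E$ is obtained from their disjoint union by identifying
the roots. Let $Z$ be the rooted digraph with a single vertex and one loop for each label.

\subsection{Logic}

On graphs, \MSO{} quantifies over vertices and sets of vertices. On digraphs, we also allow
quantification over arcs and sets of arcs. Reachability, the existence of a directed cycle, and
$K_4$-minor-freeness are expressible. So is the statement that the word along a directed path
lies in a fixed regular language, see~\cite{ce}.

\begin{fact}[\cite{seppelt-meta}]\label{fact:meta}
Given an \MSO-sentence $\varphi$ and graphs $G$ and $H$, it is decidable whether
$G\equiv_{\F_\varphi}H$. For fixed $\varphi$, this problem is in \textup{coRP}.
\end{fact}

\section{From Digraphs to Series-Parallel Graphs}\label{sec:encoding}

Our reductions are most easily described for digraphs. In this section, we encode digraphs as
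graphs in a way that preserves homomorphism counts, treewidth two, and definability. The encoding
is built from the following graphs.

\begin{lemma}\label{lem:antichain}
For every $m\ge2$, there are $m$ pairwise incomparable connected cores of treewidth at most two.
They are non-bipartite and have minimum degree at least two.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:universal} to the subsets of $[m]=\{1,\dots,m\}$, and put
$Y_i\coloneqq X_{[m]\setminus\{i\}}$. As $X_{\{i\}}\not\to Y_i$, some component $C_i$ of
$X_{\{i\}}$ does not map to~$Y_i$. For $j\ne i$, we have $C_j\to X_{\{j\}}\to Y_i$ and hence
$C_i\not\to C_j$. Replace each $C_i$ by its core, which is a connected subgraph. None of these
cores is bipartite, because a bipartite graph is comparable with every graph. A connected graph
with at least three vertices and a vertex of degree one retracts onto a proper subgraph. So the
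minimum degree is at least two.
\end{proof}

Fix $\Delta$ and the set of \emph{colours} $I\coloneqq\{0\}\cup(\Delta\times\{1,2\})$. Choose
graphs $R_i$, $i\in I$, as in Lemma~\ref{lem:antichain}, a \emph{base} vertex $b_i$ in each of
them, and an integer $L>\max_i|V(R_i)|$.

\begin{definition}
Let $D$ be a digraph. The coloured graph $D^\circ$ contains the vertices of $D$ with colour~$0$.
For each arc $e=(x,a,y)$, it contains two new vertices $e_1,e_2$ of colours $(a,1),(a,2)$ and the
edges $xe_1$, $e_1e_2$, $e_2y$.

The \emph{encoding} $\enc D$ is the following uncoloured graph. For each vertex of $D^\circ$, of
colour $i$ say, take a copy of $R_i$, called an \emph{anchor}. For each edge of $D^\circ$, join
the bases of the two corresponding anchors by a new path of length~$L$, called a \emph{link}. For
a class $\mathcal D$ of digraphs, let $\enc{\mathcal D}$ be the class of graphs isomorphic to
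$\enc D$ for some $D\in\mathcal D$.
\end{definition}

The graph $D^\circ$ is simple and properly coloured, also if $D$ has loops. Each vertex $e_1$ has
exactly two neighbours, and these have distinct colours. The same holds for $e_2$. Hence the
colour-preserving homomorphisms $D^\circ\to E^\circ$ correspond bijectively to the homomorphisms
$D\to E$.

\begin{lemma}\label{lem:transfer}
For every digraph $D$ without isolated vertices, there is an integer $c_D\ge1$ such that
$\hom(\enc D,\enc E)=c_D\hom(D,E)$ for all digraphs~$E$. Moreover, $\enc D\cong\enc E$ implies
$D\cong E$.
\end{lemma}

\begin{proof}
Let $h\colon\enc D\to\enc E$ be a homomorphism and $R$ an anchor of $\enc D$. The image of $R$ is
connected and has fewer than $L$ vertices, so it meets at most one anchor of $\enc E$. It is not
bipartite, so it meets exactly one, say~$R'$. It therefore lies in the subgraph formed by $R'$ and
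the links at $R'$ without their far ends. This subgraph is $R'$ with pendant paths, and it retracts
onto~$R'$. Thus $R\to R'$, and both anchors are copies of the same~$R_i$.

Since $R_i$ is a core, $h$ followed by the retraction is injective on $R$. Hence $h$ is injective
on~$R$, and the image of $R$ has minimum degree at least two. So the image contains no vertex of
the pendant paths outside $R'$, and $h$ maps $R$ isomorphically onto~$R'$.

Two anchors of $\enc D$ joined by a link have different colours and are thus mapped to different
anchors. A walk of length $L$ between different anchors of $\enc E$ is a link, traversed from base
to base. Every anchor of $\enc D$ is incident with a link. Hence $h$ maps bases to bases and links
to links.

Consequently, $h$ is the same as a colour-preserving homomorphism $D^\circ\to E^\circ$ together
with a base-preserving automorphism of each anchor of $\enc D$. Let $c_D$ be the number of choices
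for these automorphisms. If $h$ is an isomorphism, then it is bijective on anchors and on links,
so it induces an isomorphism $D\cong E$.
\end{proof}

We also need to count homomorphisms from $\enc D$ to an arbitrary graph~$W$. For $s\in V(W)$, let
$\alpha(s)$ be the number of homomorphisms $R_0\to W$ with $b_0\mapsto s$. The \emph{gadget} of an
arc with label $a$ consists of its three links and its two anchors of colours $(a,1)$ and $(a,2)$.
Let $M_a(s,s')$ be the number of homomorphisms from this gadget to $W$ that send its tail end to
$s$ and its head end to~$s'$. The numbers $\alpha(s)$ and $M_a(s,s')$ are non-negative integers.
Grouping homomorphisms by the images of the bases of colour $0$ gives
\begin{equation}\label{eq:weights}
 \hom(\enc D,W)=\sum_{f\colon V(D)\to V(W)}\ \prod_{x\in V(D)}\alpha(f(x))
 \prod_{(x,a,y)\in A(D)}M_a(f(x),f(y)).
\end{equation}
Now let $D$ have root~$o$. Write $\wt(f)$ for the summand in~\eqref{eq:weights} with the factor
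$\alpha(f(o))$ omitted, and define $D_W\in\mathbb Q^{V(W)}$ by
$D_W(s)\coloneqq\sum_{f(o)=s}\wt(f)$. Then
\begin{equation}\label{eq:glue}
 (D\odot E)_W(s)=D_W(s)\,E_W(s),
\end{equation}
and $\alpha(s)D_W(s)$ counts the homomorphisms $\enc D\to W$ that send the base of the root's
anchor to~$s$.

It remains to check that the encoding respects widths and definability.

\begin{lemma}\label{lem:enc-props}
Let $\mathcal D$ be a class of digraphs without isolated vertices.
\begin{enumerate}
\item If $\mathcal D$ has treewidth at most two, then so has $\enc{\mathcal D}$.
\item If $\mathcal D$ has bounded pathwidth, then so has $\enc{\mathcal D}$.
\item From an \MSO-definition of $\mathcal D$, one can compute an \MSO-definition of
$\enc{\mathcal D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the underlying graph of $D$. For each arc, glue a cycle along the corresponding edge,
or at the corresponding vertex if the arc is a loop. Then glue in the anchors at single vertices.
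This preserves treewidth at most two and, for suitable cycle lengths, yields a supergraph of
$\enc D$.

For the second claim, take a path decomposition of $D$. For each arc, duplicate an original bag
containing both its ends and add the arc's gadget to the duplicate. Treat the anchors of colour
$0$ in the same way. The width grows by a constant.

For the third claim, note that the unique homomorphism $D\to Z$ induces a homomorphism
$\enc D\to\enc Z$. A graph $X$ is an encoding if and only if there is a homomorphism
$\rho\colon X\to\enc Z$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each anchor $R$ of $\enc Z$, every component of $X[\rho^{-1}(V(R))]$ is mapped
isomorphically onto~$R$.
\item Unless $\rho(x)$ is the base of colour $0$, the neighbours of $x$ are mapped bijectively to
the neighbours of~$\rho(x)$.
\item No two gadgets have the same label, tail, and head.
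\end{enumerate}
Indeed, (a) and (b) say that $X$ consists of copies of $R_0$ whose bases are joined by gadgets. The
map $\rho$ is described by finitely many vertex sets, and (a)--(c) are first-order properties of
these sets, since anchors and gadgets have bounded size. The vertices of the encoded digraph are
the bases of colour $0$, its arcs with label $a$ are the bases of colour $(a,1)$, and incidence is
first-order definable. So we may quantify $\rho$ existentially and translate the sentence
defining~$\mathcal D$.
\end{proof}

\section{Ladders}\label{sec:ladders}

We now introduce the digraphs that let \MSO{} compare two words. Let $\Gamma$ be a finite alphabet
and $\Delta\coloneqq\Gamma\cup\{\lm,\rmk,\cc\}$ with three new labels.

\begin{definition}
Let $u\in\Gamma^*$ and write $\lm u\rmk=a_1\dots a_n$. The \emph{rail} $P_u$ has the vertices
$x_0,\dots,x_n$, the root $x_0$, and the arcs $(x_{i-1},a_i,x_i)$ and $(x_{i-1},\cc,x_i)$ for
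$i\in[n]$.

A \emph{rung} between two vertices $x$ and $y$ consists of a new vertex $z$, a directed path from
$z$ to~$x$, and a directed path from $z$ to~$y$. Both paths have positive length and new inner
vertices, and all their arcs have label~$\cc$. If the lengths are $i$ and $j$, the rung has
\emph{shape} $(i,j)$.
\end{definition}

A \emph{domino} is a pair of non-empty words over $\Gamma$. A \emph{domino language} is a regular
language $\mathcal L\subseteq\Theta^+$ over a finite set $\Theta$ of dominoes. For
$t=(p_1,q_1)\dots(p_m,q_m)\in\Theta^+$, let
\[
 u(t)\coloneqq p_1\dots p_m,\qquad v(t)\coloneqq q_1\dots q_m,\qquad
 S(t)\coloneqq\bigl\{(1+|p_1\dots p_k|,\ 1+|q_1\dots q_k|)\bigm| 0\le k\le m\bigr\}.
\]

\begin{definition}
Denote the vertices of $P_{u(t)}$ by $x_i$ and those of $P_{v(t)}$ by $y_j$. A \emph{ladder
for~$t$} is a rooted digraph obtained from $P_{u(t)}\odot P_{v(t)}$ by adding, for each
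$(i,j)\in S(t)$, one or more rungs of arbitrary shapes between $x_i$ and~$y_j$. It is \emph{thin}
if exactly one rung is added for each $(i,j)\in S(t)$. An \emph{$\mathcal L$-ladder} is a ladder
for some $t\in\mathcal L$.
\end{definition}

Since $(1,1)\in S(t)$, a ladder remains connected when its root is deleted. The same is true of a
rail.

\begin{lemma}\label{lem:ladders}
Every ladder has treewidth at most two and a path decomposition of width at most four with the
root in every bag. Given a domino language $\mathcal L$, one can compute \MSO-formulas with a free
variable for the root that define the $\mathcal L$-ladders and the thin $\mathcal L$-ladders.
\end{lemma}

\begin{proof}
Let the rails have lengths $n$ and $n'$. The pairs in $S(t)$ increase in both coordinates, so they
all lie on a monotone lattice path from $(0,0)$ to $(n,n')$. To a step from $(i,j)$ to $(i+1,j)$,
assign the bag $\{x_i,x_{i+1},y_j\}$, and proceed symmetrically for the other steps. This is a path
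decomposition of the two rails of width two, in which the ends of each rung share a bag. Adding
paths between such vertices preserves treewidth at most two. For the path decomposition, insert at
the lattice point $(i,j)$, rung by rung, bags consisting of $x_i$, $y_j$, and two consecutive
vertices of the rung. Then add the root to all bags.

The formula guesses the vertex sets of the left and the right rail. It states that they induce two
rails that share only the root, with no further arcs between them. It also states that each
component of the remaining vertices, together with its incident arcs, is a rung between a left and
a right vertex. The order along each rail is definable, and so is the relation ``$x$ and $y$ are
joined by a rung''. The formula requires this relation to be an order-preserving bijection between
subsets of the two rails, with first pair $(x_1,y_1)$ and last pair $(x_{n-1},y_{n'-1})$.

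For every pair but the first, the formula guesses a domino by colouring the left vertex of the
pair. It checks that the two rail segments leading from the previous pair to this one spell that
domino, and that the sequence of dominoes along the left rail lies in~$\mathcal L$. For thin
ladders, it additionally forbids two rungs with the same ends.
\end{proof}

\section{Undecidability of the Closure}\label{sec:closure}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:compare}. Fix a domino language
$\mathcal L$ and a regular language $T\subseteq\Gamma^*$ of \emph{target} words. A \emph{piece} is
an $\mathcal L$-ladder or a rail $P_u$ with $u\in T$. Let
\[
 \mathcal D\coloneqq\{Z\odot X_1\odot\dots\odot X_m\mid m\ge0,\ X_1,\dots,X_m\text{ pieces}\},
 \qquad \F\coloneqq\enc{\mathcal D}.
\]

\begin{lemma}\label{lem:class}
The class $\F$ is \MSO-definable and has bounded pathwidth. Its members are connected and have
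treewidth at most two.
\end{lemma}

\begin{proof}
A digraph lies in $\mathcal D$ if and only if it has a vertex $o$ carrying all the loops of $Z$
such that, for every component $C$ of the digraph without $o$, the vertices in $C\cup\{o\}$ induce
a piece with root $o$ once the loops at $o$ are removed. By Lemma~\ref{lem:ladders}, this is
expressible in \MSO. The decompositions from that lemma can be joined at the root. Now apply
Lemma~\ref{lem:enc-props}.
\end{proof}

For $w\in\Gamma^*$, let $K_w$ be the encoding of $Z\odot P_w$. It has treewidth at most two. We
relate membership of $K_w$ in $\cl(\F)$ to reachability in the \emph{word graph}. This is the
infinite undirected graph, possibly with loops, that has vertex set $\Gamma^*$ and an edge between
$u(t)$ and $v(t)$ for each $t\in\mathcal L$.

\subsection{Determining Counts along Paths}

\begin{lemma}\label{lem:in}
If the component of $w$ in the word graph meets $T$, then $K_w\in\cl(\F)$.
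\end{lemma}

\begin{proof}
Let $G\equiv_\F H$. We use the weights of Section~\ref{sec:encoding} for $W\coloneqq G+H$. Let
\[
 U\coloneqq\{s\in V(W)\mid \alpha(s)>0\text{ and }M_a(s,s)>0\text{ for all }a\in\Delta\}.
\]
For $s\in U$, put $\mu(s)\coloneqq\alpha(s)Z_W(s)$ if $s\in V(G)$ and
$\mu(s)\coloneqq-\alpha(s)Z_W(s)$ if $s\in V(H)$. For a connected rooted digraph $X$ without
loops, write $[X]\in\mathbb Q^U$ for the restriction of $X_W$ to~$U$. The product $\alpha Z_W$
vanishes outside $U$, and the encoding of $Z\odot X$ is connected. Hence \eqref{eq:glue} yields
\begin{equation}\label{eq:diff}
 \hom(\enc{Z\odot X},G)-\hom(\enc{Z\odot X},H)=\sum_{s\in U}\mu(s)\,[X](s).
\end{equation}
If $U$ is empty, we are done. Otherwise, let $\mathfrak A$ be the unital subalgebra of
$\mathbb Q^U$, under pointwise multiplication, that is generated by the vectors $[X]$ of the
pieces. By \eqref{eq:glue}, it is spanned by the vectors $[X_1\odot\dots\odot X_m]$ for pieces
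$X_1,\dots,X_m$ and $m\ge0$. So \eqref{eq:diff} and $G\equiv_\F H$ imply that $\mu$ is orthogonal
to~$\mathfrak A$. It suffices to show that $[P_w]\in\mathfrak A$.

\medskip\noindent\emph{Removing the rungs.}
Let $t\in\mathcal L$, $u\coloneqq u(t)$, and $v\coloneqq v(t)$. We claim that
\begin{equation}\label{eq:pair}
 [P_u]\,[P_v]\in\mathfrak A.
\end{equation}
For $(i,j)\in S(t)$, consider a rung of shape $(i,j)$. Let $r_{ij}(s_1,s_2)$ be the total weight of
all maps of this rung to $V(W)$ that send its two ends to $s_1$ and~$s_2$. Here the weight of a
map is the product of the factors $M_\cc$ of all arcs and the factors $\alpha$ of all vertices
other than the ends. The functions $r_{ij}$ are non-negative and take finitely many values. Hence
there is a rational polynomial $\pi$ with $\pi(0)=0$ that maps all their positive values to~$1$.

Let $s\in U$, and let $f$ be a map from the vertices of $P_u\odot P_v$ to $V(W)$ that sends the
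root to $s$ and has $\wt(f)>0$. Then $r_{ij}(f(x_i),f(y_j))>0$ for all $(i,j)\in S(t)$. To see
this, map the two paths of the rung to $f(x_0),\dots,f(x_i)$ and to $f(y_0),\dots,f(y_j)$. The
common start of the paths contributes the factor $\alpha(s)>0$. Every other factor also occurs in
$\wt(f)$, because the rails carry $\cc$-arcs. It follows that
\[
 [P_u](s)\,[P_v](s)=\sum_f\wt(f)=\sum_f\wt(f)\prod_{(i,j)\in S(t)}\pi\bigl(r_{ij}(f(x_i),f(y_j))\bigr),
\]
where $f$ ranges over all maps that send the root to~$s$. Since $\pi$ has no constant term, the
right-hand side is a linear combination, with coefficients independent of $s$, of the sums
\[
 \sum_f\wt(f)\prod_{(i,j)\in S(t)}r_{ij}(f(x_i),f(y_j))^{n_{ij}}\qquad\text{with all }n_{ij}\ge1.
\]
Such a sum equals $[X](s)$, where $X$ is the ladder for $t$ that has $n_{ij}$ rungs of shape
$(i,j)$ between $x_i$ and~$y_j$. This proves~\eqref{eq:pair}.

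\medskip\noindent\emph{Dividing.}
Every vector $[P_u]$ is positive on all of $U$, since the constant map to $s\in U$ has positive
weight. By interpolation on its finitely many values, $1/[P_u]$ is a polynomial in~$[P_u]$. So if
$[P_u]\in\mathfrak A$, then $1/[P_u]\in\mathfrak A$, and \eqref{eq:pair} gives
$[P_v]\in\mathfrak A$ for each neighbour $v$ of $u$ in the word graph. Finally,
$[P_u]\in\mathfrak A$ for all $u\in T$. Following a path from $T$ to $w$, we obtain
$[P_w]\in\mathfrak A$.
\end{proof}

\subsection{Separating Graphs from Finite Components}

For a partial converse, we construct targets in which the rungs impose no constraints.

\begin{lemma}\label{lem:out}
If the component of $w$ in the word graph is finite, bipartite, and disjoint from $T$, then
$K_w\notin\cl(\F)$.
\end{lemma}

\begin{proof}
Let $C_0$ and $C_1$ be the two sides of the component, with $w\in C_0$. For $\sigma\in\{0,1\}$,
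define a digraph $E_\sigma$ as follows. Glue $Z$ and the rails $P_u$, $u\in C_\sigma$, at a common
root~$o$. Add new vertices so that $E_0$ and $E_1$ have the same number $N$ of vertices. Finally,
add all possible arcs with label $\cc$, including loops.

For a rooted digraph $X$, let $h_\sigma(X)$ be the number of homomorphisms $X\to E_\sigma$ that
send the root to~$o$. As $o$ is the only vertex with a $\lm$-loop, all loopless rooted digraphs
$X_1,\dots,X_m$ satisfy
\begin{equation}\label{eq:factor}
 \hom(Z\odot X_1\odot\dots\odot X_m,E_\sigma)=h_\sigma(X_1)\cdots h_\sigma(X_m).
\end{equation}

Arcs with label $\cc$ impose no constraints. So $h_\sigma(P_u)$ is the number of walks from $o$
with label sequence $\lm u\rmk$. Such a walk can leave $o$ only in its first step, because $\lm$
does not occur later. If it enters a rail $P_{u'}$, then it has to follow that rail, and the end
marker forces $u'=u$. Thus
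\[
 h_\sigma(P_u)=\begin{cases}2&\text{if }u\in C_\sigma,\\ 1&\text{otherwise.}\end{cases}
\]
In particular, $h_0(P_u)=h_1(P_u)=1$ for $u\in T$.

Let $X$ be a ladder for $t\in\mathcal L$ with $k$ vertices outside the rails. Then
$h_\sigma(X)=N^kh_\sigma(P_{u(t)})h_\sigma(P_{v(t)})$. The words $u(t)$ and $v(t)$ are adjacent in
the word graph. Either both lie outside $C_0\cup C_1$, or one lies in $C_0$ and the other in~$C_1$.
In the first case $h_0(X)=h_1(X)=N^k$, and in the second $h_0(X)=h_1(X)=2N^k$.

By \eqref{eq:factor}, $\hom(D,E_0)=\hom(D,E_1)$ for all $D\in\mathcal D$, whereas $Z\odot P_w$ has
two homomorphisms to $E_0$ and one to~$E_1$. By Lemma~\ref{lem:transfer},
$\enc{E_0}\equiv_\F\enc{E_1}$ and $\hom(K_w,\enc{E_0})\ne\hom(K_w,\enc{E_1})$.
\end{proof}

\subsection{Simulating a Turing Machine}

Lemmas~\ref{lem:in} and~\ref{lem:out} say nothing about infinite components that avoid~$T$. We
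arrange for halting computations to have finite components and bridge the remaining gap with the
Recursion Theorem.

Fix a standard numbering of programs without input. Let $M$ be a deterministic Turing machine that
accepts the input $e$ if program $e$ outputs $1$, and rejects it if program $e$ outputs~$0$. We may
assume that $M$ has a single tape, infinite to the right, and never moves off its left end. Let $Q$
be its set of states and $B$ its tape alphabet, and put $\Gamma\coloneqq B\cup(Q\times B)$. A
\emph{configuration} is a word in $B^*(Q\times B)B^*$. Let $w_e$ be the initial configuration on
input $e$, and let $T$ be the regular set of accepting configurations.

For a non-halting configuration $u$, let $u^+$ be the configuration obtained by appending one blank
and then performing one step of~$M$. Thus $|u^+|=|u|+1$. For $u=u_1\dots u_n$ and
$u^+=v_1\dots v_{n+1}$, consider the sequence of dominoes
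\[
 (u_1,v_1)\dots(u_{n-1},v_{n-1})(u_n,v_nv_{n+1}).
\]
Let $\mathcal L$ be the set of all these sequences. It is regular, because each letter of $u^+$ is
determined by the letters of $u$ at distance at most one. The edges of the word graph are exactly
the pairs $\{u,u^+\}$. From now on, $\F$ is the class defined by this $\mathcal L$ and~$T$.

\begin{lemma}\label{lem:machine}
If program $e$ outputs $1$, then $K_{w_e}\in\cl(\F)$. If it outputs $0$, then
$K_{w_e}\notin\cl(\F)$.
\end{lemma}

\begin{proof}
An accepting computation is a path from $w_e$ to $T$, so the first claim follows from
Lemma~\ref{lem:in}.

Suppose that iterating $u\mapsto u^+$ from $w_e$ ends in a rejecting configuration~$r$. Let $C$ be
the set of configurations from which this iteration reaches~$r$, including $r$ itself. It is
connected and closed under taking neighbours in the word graph, so it is the component of~$w_e$.
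Its words have length at most $|r|$, so it is finite. Parity of length is a bipartition. The only
halting configuration in $C$ is $r$, so $C\cap T=\emptyset$. Now apply Lemma~\ref{lem:out}.
\end{proof}

We are ready to prove the first two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structural properties of $\F$ are given by Lemma~\ref{lem:class}. A graph $K$ lies outside
$\cl(\F)$ if and only if there are graphs $G\equiv_\F H$ with $\hom(K,G)\ne\hom(K,H)$. By
Fact~\ref{fact:meta}, the complement of $\cl(\F)$ is therefore recursively enumerable.

For hardness, we reduce from non-halting. Given a program $n$, the Recursion Theorem lets us compute
a program $e$ that runs the following two processes in alternation: it simulates $n$, and it
searches for $K_{w_e}$ in an enumeration of the complement of $\cl(\F)$. If the simulation halts
first, $e$ outputs~$0$. If the search succeeds first, $e$ outputs~$1$.

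The second outcome is impossible, since Lemma~\ref{lem:machine} would then give
$K_{w_e}\in\cl(\F)$. So if $n$ halts, then $e$ outputs $0$, and $K_{w_e}\notin\cl(\F)$ by
Lemma~\ref{lem:machine}. If $n$ does not halt, then the search never succeeds, which means that
$K_{w_e}\in\cl(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By Fact~\ref{fact:meta}, one can search for a pair of graphs on which the two relations differ. So
the problem is in~$\Pi^0_1$. Let $\varphi$ define $\F$, and let $\psi_w$ say that $\varphi$ holds or
that the graph is isomorphic to~$K_w$. Since $\tw K_w\le2$, the class $\F_{\psi_w}$ is $\F$ with
$K_w$ added. The two relations coincide if and only if $K_w\in\cl(\F)$. The preceding proof shows
that this condition is $\Pi^0_1$-hard.
\end{proof}

As a further consequence, the graphs that witness non-membership in the closure can be extremely
large.

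\begin{corollary}
There is no computable function $g$ such that every $K\notin\cl(\F)$ has different homomorphism
counts into some graphs $G\equiv_\F H$ with at most $g(|V(K)|)$ vertices.
\end{corollary}

\begin{proof}
Otherwise, exhaustive search and Fact~\ref{fact:meta} would decide \textsc{Closure}($\F$).
\end{proof}

\section{Undecidability of Closedness}\label{sec:closed}

To prove Theorem~\ref{thm:closed}, we have to control the entire closure of a class and not only
the graphs~$K_w$. We reduce from Post's Correspondence Problem~\cite{post} over the fixed alphabet
$\Gamma=\{0,1\}$. An instance is a finite set $\Theta$ of dominoes. A \emph{solution} is a sequence
$t\in\Theta^+$ with $u(t)=v(t)$. It is undecidable whether a solution exists.

Let $\mathcal A$ be the class of encodings of thin $\Theta^+$-ladders, and let $\mathcal B$ be the
class of encodings of rails. Roots play no role in this section.

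\begin{lemma}\label{lem:pcp}
The instance $\Theta$ has a solution if and only if $A\to B$ for some $A\in\mathcal A$ and
$B\in\mathcal B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may argue with digraphs. Because of the two markers, $P_u\to P_w$
implies $u=w$. So if a ladder for $t$ maps to $P_w$, then $u(t)=w=v(t)$.

Conversely, let $u(t)=v(t)=w$. Take the thin ladder for $t$ whose rung between $x_i$ and $y_j$ has
shape $(i,j)$. Map both rails onto $P_w$, and map the two paths of each rung to initial segments
of~$P_w$. This is a homomorphism.
\end{proof}

For a graph $W$, let $\Sigma(W)$ be the possibly empty digraph whose vertices are the $s\in V(W)$
with $\alpha(s)>0$, and which has an arc $(s,a,s')$ between two such vertices whenever
$M_a(s,s')>0$. By~\eqref{eq:weights},
\begin{equation}\label{eq:support}
 \enc D\to W\iff D\to\Sigma(W).
\end{equation}
Call $W$ \emph{cyclic} if $\Sigma(W)$ contains a directed cycle, with arbitrary labels and possibly
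a loop. By~\eqref{eq:support}, this means that the encoding of some directed cycle maps to~$W$.
Hence a cyclic graph maps only to cyclic graphs. By Lemma~\ref{lem:transfer}, the encoding of a
digraph without directed cycles is not cyclic.

Let $\mathcal C$ be the class of connected cyclic graphs of treewidth at most two. It is
\MSO-definable, because $\Sigma(W)$ is first-order definable in~$W$. Put
$\mathcal E\coloneqq\mathcal A\cup\mathcal B\cup\mathcal C$. All graphs in $\mathcal E$ are
connected and have treewidth at most two. The next lemma holds whether or not $\Theta$ has a
solution.

\begin{lemma}\label{lem:components}
If $K\in\cl(\mathcal E)$, then every component of $K$ lies in~$\mathcal E$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:neuen}, $\tw K\le2$. Suppose that $K$ has a component $Y\notin\mathcal E$. Then
$Y$ is not cyclic.

We first observe that, up to isomorphism, only finitely many graphs in $\mathcal E$ map to~$Y$. No
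member of $\mathcal C$ does. If $\enc D\to Y$, then by \eqref{eq:support} all directed paths in $D$
have fewer than $|V(Y)|$ arcs. For a rail, this bounds the size. For a thin ladder, it bounds the
lengths of the rails, hence the number of rungs, and also the size of each rung.

Let $Y_1,\dots,Y_m$ represent the isomorphism types of these finitely many graphs and of the
components of $K$ that are not isomorphic to~$Y$. No $Y_i$ is isomorphic to~$Y$. By
Fact~\ref{fact:indep}, there are graphs $W_1,\dots,W_k$ and integers $\lambda_1,\dots,\lambda_k$
with
\[
 \sum_j\lambda_j\hom(Y,W_j)>0\qquad\text{and}\qquad
 \sum_j\lambda_j\hom(Y_i,W_j)=0\quad\text{for all }i\in[m].
\]
Writing $nX$ for the disjoint union of $n$ copies of $X$, let
\[
 G\coloneqq K+\sum_{\lambda_j>0}\lambda_j\,(W_j\times Y),\qquad
 H\coloneqq K+\sum_{\lambda_j<0}|\lambda_j|\,(W_j\times Y).
\]
By \eqref{eq:prod} and \eqref{eq:conn}, every connected graph $X$ satisfies
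\[
 \hom(X,G)-\hom(X,H)=\hom(X,Y)\sum_j\lambda_j\hom(X,W_j).
\]
This vanishes for all $X\in\mathcal E$, so $G\equiv_{\mathcal E}H$. It also vanishes for the
components of $K$ that are not isomorphic to $Y$, and it is positive for $X=Y$. Every component of
$K$ maps to~$H$. Hence \eqref{eq:sum} gives $\hom(K,G)>\hom(K,H)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\F_\Theta$ be the class of graphs that have all their components in $\mathcal E$ and at least
one component in $\mathcal A\cup\mathcal C$. It has treewidth at most two and is closed under
disjoint unions. By Lemmas~\ref{lem:enc-props} and~\ref{lem:ladders}, an \MSO-sentence defining it
can be computed from~$\Theta$. We show that $\F_\Theta$ is closed if and only if $\Theta$ has no
solution.

Suppose that there is a solution, and take $A\to B$ as in Lemma~\ref{lem:pcp}. The graph $B$ is not
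cyclic. It is not in $\mathcal A$ either, by the last claim of Lemma~\ref{lem:transfer}, because a
rail has one $\lm$-arc and a ladder has two. So $B\notin\F_\Theta$. However, both $A$ and $A+B$ lie
in~$\F_\Theta$. Let $G\equiv_{\F_\Theta}H$. If $\hom(A,G)=\hom(A,H)$ is non-zero, then
\eqref{eq:sum} gives $\hom(B,G)=\hom(B,H)$. If it is zero, then $\hom(B,G)=\hom(B,H)=0$, since
$A\to B$. Thus $B\in\cl(\F_\Theta)\setminus\F_\Theta$.

Suppose now that there is no solution, and let $K\in\cl(\F_\Theta)$. By~\eqref{eq:sum}, we have
$\cl(\F_\Theta)\subseteq\cl(\mathcal E)$. So all components of $K$ lie in $\mathcal E$, by
Lemma~\ref{lem:components}. Assume that $K\notin\F_\Theta$. Then $K$ is the encoding of a disjoint
union of rails. No member of $\mathcal C$ maps to $K$, since $K$ is not cyclic. No member of
$\mathcal A$ maps to $K$, by Lemma~\ref{lem:pcp} and connectivity. Hence every $F\in\F_\Theta$
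satisfies $\hom(F,K)=0=\hom(F,O)$, where $O$ is the one-vertex graph. But
$\hom(K,K)>0=\hom(K,O)$, which contradicts $K\in\cl(\F_\Theta)$. Thus $\F_\Theta$ is closed.
\end{proof}

\section{Conclusion}

For \MSO-definable classes of bounded treewidth, testing a given pair of graphs is tractable. Yet
the three basic questions about distinguishing power are all undecidable: which counts a class
determines, whether two classes are equally strong, and whether a class is closed. Our results
cover every treewidth bound from two on. The rungs create cycles, so one bound remains.

\begin{question}
Is $\cl(\F)$ decidable for every \MSO-definable class $\F$ of forests?
\end{question}

The classes in the proof of Theorem~\ref{thm:closed} are closed under disjoint unions but not under
summands. We do not know whether that theorem persists for classes closed under both. Minor-closed
classes behave differently. Their closures are again minor-closed~\cite{seppelt-logical} and hence
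decidable by the Graph Minor Theorem, so Theorem~\ref{thm:main} has no analogue for them. This
argument is not uniform, however.

\begin{question}
Given the forbidden minors of a minor-closed class $\F$, can one compute the forbidden minors of
$\cl(\F)$, or at least decide whether $\F$ is closed?
\end{question}

\end{document}
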